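\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Configurations of large girth in Desarguesian planes]{Configurations of large girth in Desarguesian planes, constructed from tensor rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every point--line incidence structure without digons, triangles and quadrilaterals can be realized, with no additional incidences, in the projective plane over a division ring of characteristic zero. Over fields, no lower bound on the girth has this effect. We also prove that every partial linear space, including every non-Desarguesian projective plane, can be realized by points and planes in projective $3$-space over such a division ring, whereas in positive characteristic no fixed dimension suffices. For division rings of characteristic zero, this settles the extremal problem for point--plane incidences without $K_{2,2}$ and the one for point--line incidences of girth twelve. The division rings come from tensor rings of bimodules. Rank inequalities for sparse block matrices show that these bimodules do not collapse. In the planar case we first obtain matrix coordinates, and then descend to a division ring by comparing coprime matrix sizes.
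\end{abstract}

\subjclass[2020]{51A30, 51A45, 16K40, 16S10, 52C10, 05B35}

\keywords{Desarguesian plane, incidence structure, girth, division ring, free field, tensor ring, rank function, operator scaling}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}
This paper is about the problem of which sparse incidence structures occur in projective spaces over division rings. We show that in characteristic zero the absence of short cycles is already enough. The two main results are
\begin{enumerate}
\item[(i)] a realization by points and planes in projective $3$-space of every incidence structure whose incidence graph has no $4$-cycle (Theorem~\ref{thm:space});
\item[(ii)] a realization by points and lines in a projective plane of every incidence structure whose incidence graph has girth at least $10$ (Theorem~\ref{thm:plane}).
\end{enumerate}
In both cases the structure may be infinite, the degrees are unrestricted, and both incidences and non-incidences are preserved.

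\subsection{Incidence structures over fields}
Over a field, $n$ points and $n$ hyperplanes in a space of fixed dimension have $O(n)$ coordinates, and each incidence is an equation in these coordinates. This severely limits the possible configurations. By the bound on zero patterns of R\'onyai, Babai and Ganapathy~\cite{RBG}, only $2^{O(n\log n)}$ incidence graphs occur over fields of characteristic zero. On the other hand, for each $g$ there is $c>0$ such that, for large $n$, there are at least $2^{n^{1+c}}$ bipartite graphs on $n+n$ vertices with girth at least $g$. So almost none of the graphs of a given girth is realizable.

How dense the realizable ones can be is the subject of two extremal problems. The first concerns $n$ points and $n$ planes in $\RR^3$ whose incidence graph omits a fixed complete bipartite graph. Brass and Knauer~\cite{BK} gave configurations with $\Omega(n^{7/5})$ incidences, and the upper bound of Apfelbaum and Sharir~\cite{AS} is $O(n^{3/2})$. The second is due to Mirzaei, Suk and Verstra\"ete~\cite{MSV}. A graph without $2k$-cycles has $O(n^{1+1/k})$ edges~\cite{BS}, and they ask whether this improves to $o(n^{1+1/k})$ for the incidence graphs of points and lines in $\RR^2$.

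\subsection{Incidence structures over division rings}
Synthetic geometry leads to division rings rather than fields, since the planes over division rings are exactly the Desarguesian ones. Parts of the commutative theory persist. Tao~\cite{Ta} proved a sum--product theorem in arbitrary division rings. Solymosi and Tao~\cite{ST} obtained the Szemer\'edi--Trotter bound for the quaternions, up to an $\varepsilon$ in the exponent. Incidence theorems over division rings are studied in~\cite{Iz,PS}. K\"uhne, Pendavingh and Yashfe~\cite{KPY} showed that representability of matroids over division rings is undecidable, so no effective characterization of all realizable configurations is to be expected. It is then natural to ask whether large girth is a sufficient condition, and what becomes of the two extremal problems.

Our {\em first aim} is to answer this for points and hyperplanes. If two points always lie in at most $t$ common blocks, then dimension $2t+1$ suffices in characteristic zero, and all automorphisms of the structure are induced by automorphisms of the division ring (Theorem~\ref{thm:space}). For $t=1$ the dimension $3$ is best possible. The restriction on the characteristic is necessary as well (Proposition~\ref{pp:charp}).

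To construct the realization, we split the coordinates into two halves and take one half to be generators of a free field. The incidence equations are then linear in the other half, with coefficients on both sides. So they present a bimodule, and its tensor ring has a division ring of fractions by Cohn's theory~\cite{Co}. The difficulty is that the equations far outnumber the unknowns, and could have unwanted consequences. We show that such a consequence gives a complex block matrix of small rank supported on the incidence graph. That is ruled out by the scaling method for design matrices of~\cite{BDWY,DSW}, in the block form due to Dvir, Garg, Oliveira and Solymosi~\cite{DGOS}.

\subsection{Descent to the projective plane}
Our {\em second aim} is the planar theorem. Three coordinates cannot be split into equal halves. We therefore use $s\times s$ matrices as coordinates, and cut the $3s$ columns near the middle. This needs a stronger rank inequality, which we prove for girth at least $10$ (Proposition~\ref{pp:rank}).

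The outcome is a rank function with values in $\frac1s\ZZ$ on the coordinate ring of the configuration. We prove that it does not change when the cut is moved or the matrices are enlarged. Using two coprime values of $s$ then shows that it is integer valued, and so it comes from a division ring. The handling of rank functions by coproducts follows Bergman~\cite{Be} and Schofield~\cite{Sc}.

As a consequence, over division rings of characteristic zero the graph-theoretic bounds $n^{3/2}$ and $n^{6/5}$ are attained in the two extremal problems, the latter for $k=5$ (Corollary~\ref{co:extremal}). These problems were posed over $\RR$, and we do not settle them there. We also leave open whether girth $8$ suffices in the plane, and whether the Szemer\'edi--Trotter bound holds in all Desarguesian planes of characteristic zero.

\subsection{Outline of the paper}
Section~\ref{sec:rank} recalls tensor rings and free fields, proves the rank inequalities for block matrices, and deduces that the incidence equations are independent and imply no further incidence (Proposition~\ref{pp:relations}).

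Section~\ref{sec:real} defines the generic solution of the incidence equations. It gives the theorem on hyperplanes at once, and the planar theorem in four steps. The section closes with applications.

\smallskip

\noindent
{\bf Notations.} Algebras, their homomorphisms, and unadorned tensor products and dimensions are over $\CC$, and $\CC$ acts centrally on all bimodules. Rings are associative with identity. We write $\rk$ for the rank of a matrix over a division ring, and $\|\cdot\|$ for the Hilbert--Schmidt norm.

\section{Rank inequalities from sparse incidence structures}
\label{sec:rank}

The purpose of this section is to control the linear relations among incidence equations whose coefficients lie in a free field.

\subsection{Realizations, tensor rings and free fields}

\begin{defn}
\begin{enumerate}[(a)]
\item An {\bf incidence structure} is a bipartite graph $\Gamma=(I,J,E)$ with $E\subseteq I\times J$. The elements of $I$ are its {\bf blocks} and those of $J$ are its {\bf points}. Its {\bf girth} is the length of a shortest cycle.
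\item For an integer $t\geq1$, we say that $\Gamma$ has {\bf codegree at most $t$} if any two distinct points have at most $t$ common neighbors. For $t=1$ this means that $\Gamma$ has no $4$-cycle.
\item A {\bf realization} of $\Gamma$ in $\PP^d(D)$, for a division ring $D$, consists of nonzero rows $u_i\in D^{1\times(d+1)}$, $i\in I$, no two of them left proportional, and nonzero columns $v_j\in D^{(d+1)\times1}$, $j\in J$, no two of them right proportional, such that
\[u_iv_j=0\iff (i,j)\in E.\]
\end{enumerate}
\end{defn}

The {\bf inner rank} of a matrix $A$ over a ring is the least $r$ such that $A=PQ$ where $P$ has $r$ columns. An $n\times n$ matrix is {\bf full} if its inner rank is $n$. We use the following results.

\begin{enumerate}[(F1)]
\item (Cohn~\cite[Chapters 2 and 7]{Co}) \label{it:cohn}
For a division ring $\Lambda$ and a $\Lambda$-bimodule $M$, the tensor ring
\[T_\Lambda(M)=\Lambda\oplus M\oplus (M\ot_\Lambda M)\oplus\cdots\]
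is a fir, and in particular a semifir. Universally inverting the full matrices over a semifir $T$ gives a division ring $U\supseteq T$, its {\bf universal field of fractions}. The rank over $U$ of a matrix over $T$ equals its inner rank over $T$. Automorphisms of $T$ extend uniquely to $U$.
\item (Bergman~\cite[\S2]{Be}) \label{it:bergman}
Let $\Lambda\subseteq U$ and $\Lambda'$ be division algebras, and let $\Lambda\to M_n(\Lambda')$ be a homomorphism. Then there are a division algebra $D\supseteq\Lambda'$ and a homomorphism $U\to M_n(D)$ extending the given one.
\item (Malcolmson~\cite{Ma}; see also~\cite[Chapter 7]{Sc}) \label{it:malc}
Let $\rho$ be a function from the matrices over a ring $R$ to the nonnegative integers such that $\rho(1)=1$, $\rho(0)=0$ and
\[\rho(AB)\leq\min\{\rho(A),\rho(B)\},\qquad
\rho\begin{pmatrix}A&C\\0&B\end{pmatrix}\geq\rho\begin{pmatrix}A&0\\0&B\end{pmatrix}=\rho(A)+\rho(B).\]
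Then there is a ring homomorphism $\varphi$ from $R$ to a division ring such that $\rho(A)=\rk\varphi(A)$ for all $A$.
\end{enumerate}

Here is how \ref{it:bergman} follows from Bergman's coproduct theorems. The coproduct of $U$ and $M_n(\Lambda')$ over $\Lambda$ contains matrix units, so it is $M_n(T)$ for a ring $T\supseteq\Lambda'$. By those theorems it is hereditary, and its monoid of finitely generated projective modules is the pushout of the monoids of the factors. This pushout is freely generated by the module induced from the simple $M_n(\Lambda')$-module. So $T$ is a semifir, and we take $D$ to be its universal field of fractions.

The universal field of fractions of the free algebra $\CC\langle X\rangle$ is the {\bf free field} on $X$.

\begin{defn}
A family of elements of an algebra $B$, indexed by $X$, is {\bf generic} if the corresponding map $\CC\langle X\rangle\to B$ sends every full matrix to an invertible one. Equivalently, this map extends to the free field on $X$.
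\end{defn}

A full matrix stays full when more variables are adjoined, since they can be set to zero. So a subfamily of a generic family is generic.

The next lemma is a form of Cohn's criterion for linear matrices; see~\cite{Co,FR}. We include the proof since we need it for arbitrary bimodules.

\begin{lemma}\label{lem:hollow}
Let $A$ be an $m\times n$ matrix with entries in $\Lambda\oplus M$, of inner rank $r$ over $T_\Lambda(M)$. Then $r=r_1+r_2$ with $r_1,r_2\geq0$, and there are matrices $G\in\Lambda^{(m-r_1)\times m}$ and $H\in\Lambda^{n\times(n-r_2)}$, of ranks $m-r_1$ and $n-r_2$, such that $GAH=0$.
\end{lemma}

\begin{proof}
Write $M^d$ for the $d$-th tensor power of $M$ over $\Lambda$. Choose a factorization $A=PQ$ where $P$ has columns $p_1,\dots,p_r$ of degrees $d_1,\dots,d_r$, with $\sum_l d_l$ minimal. Since $r$ is the inner rank, no column of $P$ and no row of $Q$ is zero. We claim that
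\begin{equation}\label{eq:degree}
\deg\sum_lp_lq_l=\max_l\,(d_l+\deg q_l)\quad\text{for all }q_l\in T_\Lambda(M).
\end{equation}
Suppose not, and let $e$ be the maximum. Then the leading forms satisfy $\sum\bar p_l\bar q_l=0$, the sum being over the indices that attain $e$. Among these indices choose $l_0$ with $d=d_{l_0}$ largest. Take a left $\Lambda$-linear map $f:M^{e-d}\to\Lambda$ with $f(\bar q_{l_0})=1$. Applying $\id\ot f:M^d\ot_\Lambda M^{e-d}\to M^d$ gives
\[\bar p_{l_0}+\sum_{l\neq l_0}\bar p_lq'_l=0,\qquad q'_l\in M^{d-d_l}.\]
So an elementary column operation on $P$, compensated in $Q$, lowers $d_{l_0}$. This contradiction proves Eq.~\eqref{eq:degree}.

The entries of $A$ have degree at most $1$. So Eq.~\eqref{eq:degree} shows that whenever $d_l\geq1$, the $l$-th row of $Q$ has entries in $\Lambda$. Let $r_1$ be the number of $l$ with $d_l=0$. Choose $G$ to annihilate these $r_1$ columns of $P$, and $H$ to annihilate the $r_2=r-r_1$ rows of $Q$ with $d_l\geq 1$.
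\end{proof}

For $\Lambda=\CC$ the lemma has the following meaning. Let $A=\sum_{z\in X}zA_z$ have inner rank $r$, and regard the $A_z$ as linear maps $V\to V'$, acting either on columns or on rows. Then there are subspaces $S\subseteq V$ and $S'\subseteq V'$ with
\begin{equation}\label{eq:shrunk}
A_z(S)\subseteq S'\ \text{ for all }z,\qquad \dim V-\dim S+\dim S'=r.
\end{equation}

\begin{lemma}\label{lem:generic}
Let $\Lambda$ be the free field on $X$. Let $Z$ be a family in a $\Lambda$-bimodule $M$ that freely generates a sub-bimodule $N\cong(\Lambda\ot\Lambda)^{(Z)}$. Then $X\cup Z$ is generic in the universal field of fractions $U$ of $T_\Lambda(M)$.
\end{lemma}

\begin{proof}
Let $A$ be a full matrix over $\CC\langle X\cup Z\rangle$. By adjoining an identity block and applying elementary operations (Higman's linearization), we may assume that its entries have degree at most $1$. Its image in $T_\Lambda(M)$ then has entries in $\Lambda\oplus N$.

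Suppose that $A$, of size $n$, is singular over $U$. Lemma~\ref{lem:hollow} gives $GAH=0$ with $r_1+r_2<n$. This is an equation in $\Lambda\oplus N$. Since $N$ is free, there is a $\Lambda$-bimodule map from $\Lambda\oplus N$ to the free field on $X\cup Z$ that fixes $1$ and $Z$. Hence $GAH=0$ in that free field, where $A$ therefore has rank at most $r_1+r_2$. This contradicts the fullness of $A$.
\end{proof}

The following expansion property is where noncommutativity enters. It is false for vectors of commuting indeterminates.

\begin{lemma}\label{lem:expand}
Let $\Lambda$ be a division algebra, and let $\xi_1,\dots,\xi_m\in\Lambda^{1\times a}$ be rows whose entries together form a generic family. Let $W\neq0$ be a finite-dimensional vector space. Let $p_l:W\to\Lambda$, $1\leq l\leq m$, be linear maps with $\bigcap_l\ker p_l=0$ and $\sum_lp_l(w)\xi_l=0$ for all $w\in W$. Then
\[\sum_l\dim p_l(W)\geq a\dim W+1.\]
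The same holds for right linear relations among generic columns.
\end{lemma}

\begin{proof}
Put $V_l=(\ker p_l)^\perp\subseteq W^*$. Then $\dim V_l=\dim p_l(W)$ and $\sum_lV_l=W^*$. Moreover $V_l$ is the smallest subspace of $W^*$ with $p_l\in\Lambda\ot V_l$. Put $V=\bigoplus_lV_l$, and consider the left $\Lambda$-linear map
\[\Phi:\Lambda\ot V\to\Lambda\ot(W^*)^a,\qquad (f_l)_l\mapsto\sum_lf_l\xi_l.\]
It is given by a matrix that is linear in the generic entries. The coefficient of the $c$-th entry of $\xi_l$ is the projection onto $V_l$ followed by the inclusion into the $c$-th copy of $W^*$. The kernel of $\Phi$ contains $(p_l)_l$, so its dimension $\delta$ over $\Lambda$ is at least $1$.

Take $S$ and $S'$ as in Eq.~\eqref{eq:shrunk}, so that $\dim S-\dim S'=\delta$. Let $V_l'$ be the projection of $S$ to $V_l$, and put $S_1=\bigoplus_lV_l'$ and $S_1'=(\sum_lV_l')^a$. Then $S\subseteq S_1$ and $S_1'\subseteq S'$, so
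\[\dim S_1-\dim S_1'\geq\delta.\]
Since $\Phi$ maps $\Lambda\ot S_1$ into $\Lambda\ot S_1'$, the whole kernel of $\Phi$ lies in $\Lambda\ot S_1$. In particular $p_l\in\Lambda\ot V_l'$, so $V_l'=V_l$ for all $l$. The displayed inequality now reads $\sum_l\dim V_l-a\dim W\geq\delta\geq1$. The proof for columns is symmetric.
\end{proof}

\subsection{Block matrices with sparse support}

\begin{defn}
Let $\Gamma=(I,J,E)$ be a finite incidence structure. A {\bf block matrix on $\Gamma$} is a linear map
\[C=(C_{ij}):\bigoplus_{j\in J}B_j\to\bigoplus_{i\in I}A_i\]
of finite-dimensional vector spaces such that $C_{ij}=0$ for $(i,j)\notin E$. Its {\bf cover number} is
\[\nu(C)=\min\Big\{\sum_j\dim(B_j/B_j')+\sum_i\dim\Big(\sum_jC_{ij}B_j'\Big)\Big\},\]
where the minimum is over all families of subspaces $B_j'\subseteq B_j$.
\end{defn}

To bound the rank of $C$ below in terms of $\nu(C)$, we first scale $C$. We use King's theorem~\cite[Propositions 3.2 and 6.5]{Ki} for the quiver with an arrow $j\to i$ for each $(i,j)\in E$. In this case it says the following, and is also a form of operator scaling~\cite{Gu}.

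\begin{enumerate}[(F4)]
\item Suppose that $\sum_i\dim A_i=\sum_j\dim B_j$, and that $\sum_i\dim(\sum_jC_{ij}B'_j)\geq\sum_j\dim B'_j$ for all subspaces $B'_j\subseteq B_j$. Fix Hermitian inner products on the $A_i$ and $B_j$. Then the closure of the orbit of $C$ under $\prod_i\mathrm{GL}(A_i)\times\prod_j\mathrm{GL}(B_j)$ contains a block matrix that satisfies
\begin{equation}\label{eq:scaled}
\sum_jC_{ij}C_{ij}^*=\id_{A_i},\qquad\sum_iC_{ij}^*C_{ij}=\id_{B_j}\qquad\text{for all }i,j.
\end{equation}
\end{enumerate}

Part~\ref{it:rank1} below is the argument of~\cite{DSW,DGOS}. It never gives a constant above $1/2$, whereas the plane requires a constant above $2/3$. This is supplied by part~\ref{it:rank2}.

\begin{prop}\label{pp:rank}
Let $C$ be a block matrix on a finite incidence structure $\Gamma$, with $\nu=\nu(C)>0$.
\begin{enumerate}[(a)]
\item\label{it:rank1} If $\Gamma$ has codegree at most $t$, then $\rk C>\nu/(t+1)$.
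\item\label{it:rank2} If $\Gamma$ has girth at least $10$ and all degrees at most $\Delta$, then
\[\rk C\geq\Big(\frac23+\frac1{9\Delta}\Big)\nu.\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $z_{ij}$ be free variables and put $C(z)=(z_{ij}C_{ij})$. Apply Eq.~\eqref{eq:shrunk} to $C(z)$, and take $B'_j$ to be the projection of $S$ to $B_j$. This shows that the inner rank of $C(z)$ is at least $\nu$. So, in bases of the $A_i$ and $B_j$, the matrix $C(z)$ has a $\nu\times\nu$ submatrix that is invertible over the free field. The corresponding submatrix of $C$ is a block matrix on $\Gamma$, and invertibility gives the hypothesis of (F4). Passing to a submatrix or to an orbit closure cannot increase the rank or the support. We may therefore assume that $C$ has size $\nu\times\nu$ and satisfies Eq.~\eqref{eq:scaled}.

Put $w_{ij}=C_{ij}C_{ij}^*$ and $\omega=\sum_{i,j}\tr w_{ij}^2>0$. Then $0\leq w_{ij}\leq1$, $\sum_jw_{ij}=1$ and $\sum_{i,j}\tr w_{ij}=\nu$.

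\ref{it:rank1} The diagonal blocks of $C^*C$ are identities. Its $(j,j')$ block for $j\neq j'$ is $\sum_iC_{ij}^*C_{ij'}$, a sum with at most $t$ nonzero terms. By the Cauchy--Schwarz inequality,
\[\|C^*C\|^2\leq\nu+t\sum_i\sum_{j\neq j'}\tr(w_{ij}w_{ij'})=\nu+t(\nu-\omega)<(t+1)\nu.\]
Hence $\rk C\geq(\tr C^*C)^2/\|C^*C\|^2>\nu/(t+1)$.

\ref{it:rank2} We construct an operator of small norm that fixes $\ker C$. Let $\zeta=(\zeta_j)\in\ker C$. Then $C_{ij}\zeta_j=-\sum_{j'\neq j}C_{ij'}\zeta_{j'}$, so Eq.~\eqref{eq:scaled} gives
\begin{equation}\label{eq:first}
\zeta_j=\sum_iC_{ij}^*C_{ij}\zeta_j=-\sum_i\sum_{j'\neq j}C_{ij}^*C_{ij'}\zeta_{j'}.
\end{equation}
Expand $\zeta_{j'}$ in the same way, but leave the term with $i'=i$ as it is:
\begin{equation}\label{eq:second}
C_{ij'}\zeta_{j'}=w_{ij'}C_{ij'}\zeta_{j'}-\sum_{i'\neq i}\sum_{j''\neq j'}C_{ij'}C_{i'j'}^*C_{i'j''}\zeta_{j''}.
\end{equation}
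We now have three expressions for $\zeta_j$: itself, Eq.~\eqref{eq:first}, and Eq.~\eqref{eq:first} with Eq.~\eqref{eq:second} substituted. Their average shows that $F=\frac13(\id-F_1+F_2)$ fixes $\ker C$, where
\begin{align*}
(F_1\zeta)_j&=\sum_{j,i,j'}C_{ij}^*(1+w_{ij'})C_{ij'}\zeta_{j'},\\
(F_2\zeta)_j&=\sum_{j,i,j',i',j''}C_{ij}^*C_{ij'}C_{i'j'}^*C_{i'j''}\zeta_{j''}.
\end{align*}
Here the sums run over the non-backtracking walks of lengths $2$ and $4$ that start at the given $j$. It follows that $\dim\ker C\leq\|F\|^2$.

As the girth is at least $10$, the non-backtracking walks of length at most $4$ from $j$ have distinct endpoints. So every block of $F$ comes from at most one walk, and
\[9\|F\|^2=\nu+\|F_1\|^2+\|F_2\|^2.\]
Fix an edge $(i,j')$ and write $w=w_{ij'}$. Since $\sum_{j\neq j'}w_{ij}=1-w$, the walks with second edge $(i,j')$ contribute $\tr\big(w(1-w)(1+w)^2\big)$ to $\|F_1\|^2$. For $F_2$, sum first over $j''$, then over $i'$, and finally over $j$. Using
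\[\sum_{j''\neq j'}w_{i'j''}\leq1,\qquad \sum_{i'\neq i}C_{ij'}C_{i'j'}^*C_{i'j'}C_{ij'}^*=w-w^2,\]
we find that the contribution to $\|F_2\|^2$ is at most $\tr\big(w(1-w)^2\big)$. Now
\[w(1-w)(1+w)^2+w(1-w)^2=2w-w^2-w^4,\]
so $9\|F\|^2\leq3\nu-\omega$. Also $\dim A_i=\|\sum_jw_{ij}\|^2\leq\Delta\sum_j\tr w_{ij}^2$, so $\omega\geq\nu/\Delta$. Therefore $\dim\ker C\leq\nu/3-\nu/(9\Delta)$, as required.
\end{proof}

\subsection{Relations among the incidence equations}
\label{ss:relations}

Fix an incidence structure $\Gamma=(I,J,E)$, positive integers $s,a,b$, and a division algebra $\Lambda$. Let $x_i\in\Lambda^{s\times a}$, $i\in I$, and $y_j\in\Lambda^{b\times s}$, $j\in J$, be matrices whose entries together form a generic family. Let $\mathcal F$ be the free $\Lambda$-bimodule on the entries of new matrices $x_i'$ of size $s\times b$ and $y_j'$ of size $a\times s$. Put
\begin{equation}\label{eq:h}
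h_{ij}=x_iy_j'+x_i'y_j\in\mathcal F^{s\times s},\qquad(i,j)\in I\times J.
\end{equation}

For $p\ot q\in\Lambda^{1\times s}\ot\Lambda^{s\times1}$, write $(p\ot q)\cdot h_{ij}=ph_{ij}q\in\mathcal F$. A {\bf relation} is a finitely supported family $\lambda=(\lambda_{ij})$ in $\Lambda^{1\times s}\ot\Lambda^{s\times1}$ with $\sum_{i,j}\lambda_{ij}\cdot h_{ij}=0$. These are exactly the bimodule relations among the entries of the $h_{ij}$.

\begin{prop}\label{pp:relations}
\begin{enumerate}[(a)]
\item\label{it:rel1} Suppose that $\Gamma$ has girth at least $10$ and degrees at most $\Delta$, and that
\[\min\{a,b\}\geq s/\kappa,\qquad\text{where }\kappa=\frac23+\frac1{9\Delta}.\]
Then every relation supported on $E$ is zero.
\item\label{it:rel2} Suppose either that $\Gamma$ has codegree at most $t$ and $(s,a,b)=(1,t+1,t+1)$, or that $\Gamma$ has girth at least $10$ and $(s,a,b)=(2,3,3)$. If $(i_0,j_0)\notin E$, then the upper left entry of $h_{i_0j_0}$ is not in the sub-bimodule generated by the entries of the $h_{ij}$ with $(i,j)\in E$.
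\end{enumerate}
\end{prop}

\begin{proof}
A relation involves only finitely many vertices, so we may assume that $\Gamma$ is finite. We first attach a block matrix to an arbitrary relation $\lambda\neq0$.

Regard $\lambda$ as an element of $(\bigoplus_i\Lambda^{1\times s})\ot(\bigoplus_j\Lambda^{s\times1})$, and write $\lambda=\sum_{l=1}^np^l\ot q^l$ with $n$ minimal. Then the $p^l$ are linearly independent, and so are the $q^l$. The coefficients of the $y'_j$ and of the $x'_i$ in the relation vanish. Together with this independence, that gives
\[\sum_ip_i^lx_i=0,\qquad\sum_jy_jq_j^l=0\qquad\text{for all }l.\]
Let $W$ be the span of the $p^l$, and identify the $q^l$ with the dual basis of $W^*$. Taking components gives linear maps $P_i:W\to\Lambda^{1\times s}$ and $Q_j:W^*\to\Lambda^{s\times1}$. Put
\[A_i=P_i(W),\qquad B_j=(\ker Q_j)^\perp\subseteq W,\qquad C_{ij}=P_i|_{B_j}.\]
The space $B_j$ is the image of the transpose of $Q_j$. So the rank of $C_{ij}$ equals the tensor rank of $\lambda_{ij}$. Since $C=(C_{ij})$ factors through $W$, we have $\rk C\leq n$.

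For a subspace $Y\subseteq W$, put
\[\alpha(Y)=\sum_i\dim P_i(Y),\qquad\beta(Y)=\sum_j\dim\big((B_j+Y)/Y\big)=\sum_j\dim Q_j(Y^\perp).\]
Given subspaces $B_j'\subseteq B_j$, take $Y=\sum_jB_j'$. Then $\sum_jC_{ij}B'_j=P_i(Y)$ and $\dim(B_j/B_j')\geq\dim((B_j+Y)/Y)$. Hence
\begin{equation}\label{eq:cover}
\nu(C)\geq\min_Y\big(\alpha(Y)+\beta(Y)\big).
\end{equation}
Apply Lemma~\ref{lem:expand} to the space $Y$ and the rows of all the $x_i$. Each of the $s$ coordinates of $P_i|_Y$ has an image of dimension at most $\dim P_i(Y)$. Do the same for $Y^\perp$ and the columns of the $y_j$. This gives
\begin{equation}\label{eq:expand}
\begin{aligned}
s\,\alpha(Y)&\geq a\dim Y+1&&\text{if }Y\neq0,\\
s\,\beta(Y)&\geq b(n-\dim Y)+1&&\text{if }Y\neq W.
\end{aligned}
\end{equation}

\ref{it:rel1} If $\lambda\neq0$ is supported on $E$, then $C$ is a block matrix on $\Gamma$. By Eqs.~\eqref{eq:cover} and~\eqref{eq:expand}, we have $\nu(C)>n\min\{a,b\}/s\geq n/\kappa$. Proposition~\ref{pp:rank}\ref{it:rank2} then gives $\rk C>n$, a contradiction.

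\ref{it:rel2} Suppose the contrary. Then there is a relation $\lambda$ supported on $E\cup\{(i_0,j_0)\}$ with $\lambda_{i_0j_0}=\epsilon^{\mathsf T}\ot\epsilon$, where $\epsilon$ is the first standard column. So $C_{i_0j_0}$ has rank one. Replace $B_{j_0}$ by its hyperplane $\ker C_{i_0j_0}$. The restriction $C^-$ of $C$ is then a block matrix on $\Gamma$, of rank at most $n$. Eq.~\eqref{eq:cover} holds for $C^-$ with the corresponding function $\beta^-$, and $\beta^-\geq\max\{\beta-1,0\}$.

Put $r=a/s=b/s$. We claim that $\alpha(Y)+\beta^-(Y)\geq rn$ for every $Y$.
\begin{itemize}
\item If $0\neq Y\neq W$, then Eq.~\eqref{eq:expand} gives the lower bound $rn+2/s-1$, and $s\leq2$.
\item If $Y=W$, then $\alpha(Y)>rn$.
\item If $Y=0$, we need $\beta(0)\geq rn+1$. For $s=1$ this is Eq.~\eqref{eq:expand}. For $s=2$, note that $\epsilon\in Q_{j_0}(W^*)$. So the second coordinate of $Q_{j_0}$ has an image of dimension at most $\dim Q_{j_0}(W^*)-1$. Lemma~\ref{lem:expand} therefore gives $2\beta(0)-1\geq3n+1$, as needed.
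\end{itemize}
Thus $\nu(C^-)\geq rn$. In both cases Proposition~\ref{pp:rank} gives $\rk C^->\nu(C^-)/r\geq n$, a contradiction.
\end{proof}

\section{Realizations over division rings}
\label{sec:real}

We now impose the incidence equations and pass to a division ring of fractions.

\subsection{Generic solutions and realizations by hyperplanes}

\begin{defn}\label{de:generic}
Let $\Gamma$ be an incidence structure and let $s,a,b$ be positive integers. In the setting of \S\ref{ss:relations}, take $\Lambda$ to be the free field on the entries of the $x_i$ and $y_j$. Let $M$ be the quotient of $\mathcal F$ by the sub-bimodule generated by the entries of the $h_{ij}$ with $(i,j)\in E$. Let $U$ be the universal field of fractions of $T_\Lambda(M)$. The {\bf generic solution of type $(s,a,b)$} consists of the matrices
\[u_i=\begin{pmatrix}x_i&x_i'\end{pmatrix}\in U^{s\times(a+b)},\qquad
v_j=\begin{pmatrix}y_j'\\ y_j\end{pmatrix}\in U^{(a+b)\times s}.\]
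\end{defn}

By Eq.~\eqref{eq:h}, the product $u_iv_j$ is the image of $h_{ij}$ in $M^{s\times s}\subseteq U^{s\times s}$. In particular it is zero for $(i,j)\in E$.

\begin{theorem}\label{thm:space}
Every incidence structure $\Gamma$ of codegree at most $t$ has a realization in $\PP^{2t+1}(U)$ for some division ring $U$ of characteristic zero. It can be chosen so that the automorphism group of $\Gamma$ acts on $U$, with $g(u_i)=u_{gi}$ and $g(v_j)=v_{gj}$.

In particular, every incidence structure without $4$-cycles is realized by points and planes in $\PP^3(U)$.
\end{theorem}

\begin{proof}
Take the generic solution of type $(1,t+1,t+1)$. By Proposition~\ref{pp:relations}\ref{it:rel2}, we have $u_iv_j\neq0$ for $(i,j)\notin E$. The rows $x_i$ are generic of length at least $2$, so the $u_i$ are nonzero and pairwise non-proportional. The same argument applies to the $y_j$ and $v_j$. An automorphism of $\Gamma$ permutes the generators of $\Lambda$, and the generators and defining relations of $M$. So it acts on $T_\Lambda(M)$, and on $U$ by~\ref{it:cohn}.
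\end{proof}

\begin{exam}\label{ex:fano}
The Fano plane has girth $6$, and it is realizable in $\PP^2(D)$ only when $D$ has characteristic $2$. So the dimension $3$ in Theorem~\ref{thm:space} cannot be lowered.
\end{exam}

The theorem has no analogue in positive characteristic. The proof uses the rank bound for entrywise products that underlies Haemers' bound~\cite{Ha}.

\begin{prop}\label{pp:charp}
For every prime $p$ and every $d$, there is a finite incidence structure without $4$-cycles that has no realization in $\PP^d(D)$ for any division ring $D$ of characteristic $p$.
\end{prop}

\begin{proof}
Let $q=p^h$, and let $(c_{ij})$ be the incidence matrix of $\PP^2(\FF_q)$. Its size is $N=q^2+q+1$, and its rank over $\FF_p$ is $r=\binom{p+1}2^h+1$ by~\cite{Sm}. The incidence graph is regular and bipartite, so it has a perfect matching. Let $\Gamma$ be obtained by deleting the edges of this matching.

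Suppose that $\Gamma$ has a realization in $\PP^d(D)$. The nonzero entries of the matrix $(c_{ij}u_iv_j)$ are exactly those of the matching, so its rank is $N$. Write $c_{ij}=\sum_{l=1}^re_{il}f_{lj}$ over $\FF_p$. Then $c_{ij}u_iv_j=\sum_l(e_{il}u_i)(f_{lj}v_j)$, which shows that $N\leq(d+1)r$. Since $\binom{p+1}2<p^2$, this fails for large $h$.
\end{proof}

\subsection{The construction of planar realizations}

\begin{theorem}\label{thm:plane}
Every incidence structure of girth at least $10$ has a realization in $\PP^2(D)$ for some division ring $D$ of characteristic zero.
\end{theorem}

The existence of such a realization is expressed by a set of first-order sentences, each involving the coordinates of at most two vertices. By the compactness theorem it suffices to treat finite structures. So, for the rest of this subsection, $\Gamma$ is finite of girth at least $10$, with degrees at most $\Delta$, where $\Delta\geq 1$. The proof has four steps.

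\begin{enumerate}
\item[\bf Step 1.] Attach to each generic solution with $a+b=3s$ a rank function $\rho_{s,a}$ on the coordinate ring of $\Gamma$, and prove a maximality property (\S\ref{sss:max}).
\item[\bf Step 2.] Show that $\rho_{ns,na}=\rho_{s,a}$ for all $n\geq1$ (\S\ref{sss:scale}).
\item[\bf Step 3.] Show that $\rho_{s,a+1}=\rho_{s,a}$ when $a/s$ and $(a+1)/s$ are close to $3/2$ (\S\ref{sss:cut}).
\item[\bf Step 4.] Conclude that $\rho_{2,3}$ is integer valued and gives a realization (\S\ref{sss:end}).
\end{enumerate}

\subsubsection{{\bf Step 1.} The rank functions $\rho_{s,a}$}
\label{sss:max}

Let $R$ be the algebra with generators $\mathbf u_{ic}$ and $\mathbf v_{cj}$, for $i\in I$, $j\in J$ and $1\leq c\leq3$, and relations
\[\mathbf u_{i1}\mathbf v_{1j}+\mathbf u_{i2}\mathbf v_{2j}+\mathbf u_{i3}\mathbf v_{3j}=0,\qquad(i,j)\in E.\]
Write $\mathbf u_i$ for the row $(\mathbf u_{ic})_c$ and $\mathbf v_j$ for the column $(\mathbf v_{cj})_c$. For an algebra $B$, a homomorphism $\psi:R\to M_s(B)$ amounts to matrices $u_i\in B^{s\times3s}$ and $v_j\in B^{3s\times s}$ with $u_iv_j=0$ for $(i,j)\in E$.

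Let $0<a<3s$. We call $\psi$ {\bf $a$-generic} if the entries in the first $a$ columns of the $u_i$ and in the last $3s-a$ rows of the $v_j$ together form a generic family in $B$. If $B=M_n(D)$ for a division algebra $D$, we put
\[\rho_\psi(A)=\frac{\rk\psi(A)}{ns}\]
for every matrix $A$ over $R$, where the rank is taken over $D$.

The generic solution of type $(s,a,3s-a)$ is an $a$-generic homomorphism
\[\varphi_{s,a}:R\to M_s(U_{s,a}).\]
We write $\rho_{s,a}$ for its rank function, which has values in $\frac1s\ZZ$, and $\Lambda_{s,a}\subseteq U_{s,a}$ for its free field.

\begin{lemma}\label{lem:max}
If $B=M_n(D)$ and $\psi:R\to M_s(B)$ is $a$-generic, then $\rho_\psi\leq\rho_{s,a}$.
\end{lemma}

\begin{proof}
The generic entries of $\psi$ define a homomorphism $\Lambda=\Lambda_{s,a}\to B$. The remaining entries satisfy the defining relations of $M$, so they define a $\Lambda$-bimodule map $M\to B$. We obtain a homomorphism $T_\Lambda(M)\to B$ that carries $\varphi_{s,a}$ to $\psi$. By~\ref{it:cohn}, the matrix $\varphi_{s,a}(A)$ has inner rank $s\rho_{s,a}(A)$ over $T_\Lambda(M)$. Its image $\psi(A)$ therefore has rank at most $ns\rho_{s,a}(A)$ over $D$.
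\end{proof}

\subsubsection{{\bf Step 2.} Enlarging the matrices}
\label{sss:scale}

\begin{prop}\label{pp:scale}
For $0<a<3s$ and $n\geq1$, we have $\rho_{ns,na}=\rho_{s,a}$.
\end{prop}

\begin{proof}
Cut the matrices of $\varphi_{ns,na}$ into $n\times n$ blocks, and so regard it as a homomorphism $R\to M_s(M_n(U_{ns,na}))$. The blocks in the first $a$ block columns of the $u_i$ and the last $3s-a$ block rows of the $v_j$ have as entries the free generators of $\Lambda_{ns,na}$.

These blocks form a generic family in $M_n(\Lambda_{ns,na})$. To see this, let $A$ be a full matrix over a free algebra, and replace each variable $z$ by an $n\times n$ matrix of new variables. The result specializes to a direct sum of $n$ copies of $A$, up to the order of rows and columns, when each of these matrices is set equal to $zI_n$. That direct sum is full by~\ref{it:cohn}, so the result is full. Hence Lemma~\ref{lem:max} gives $\rho_{ns,na}\leq\rho_{s,a}$. We also obtain a homomorphism $\Lambda_{s,a}\to M_n(\Lambda_{ns,na})$ that sends each generator to the corresponding block.

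By~\ref{it:bergman}, this homomorphism extends to $\iota:U_{s,a}\to M_n(D)$ for a division algebra $D\supseteq\Lambda_{ns,na}$. Let $\psi:R\to M_{ns}(D)$ be the composite of $\varphi_{s,a}$ and $\iota$. It is $na$-generic, since the relevant entries are the free generators of $\Lambda_{ns,na}$. A matrix of rank $r$ over $U_{s,a}$ is equivalent to $I_r\oplus0$, so its image under $\iota$ has rank $nr$. Thus $\rho_\psi=\rho_{s,a}$, and Lemma~\ref{lem:max} gives $\rho_{s,a}\leq\rho_{ns,na}$.
\end{proof}

\subsubsection{{\bf Step 3.} Moving the cut}
\label{sss:cut}

Let $\kappa=\frac23+\frac1{9\Delta}$ as before, and put $\eta=\frac32-\frac1\kappa>0$. Call a pair $(s,a)$ of positive integers {\bf admissible} if $|a/s-3/2|\leq\eta$.

\begin{prop}\label{pp:cut}
If $(s,a)$ and $(s,a+1)$ are admissible, then $\rho_{s,a}=\rho_{s,a+1}$.
\end{prop}

\begin{proof}
Put $b=3s-a-1$. Admissibility gives $\min\{a,b\}\geq s/\kappa$. Split the $3s$ coordinates into groups of sizes $a,1,b$, and write
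\[u_i=\begin{pmatrix}x_i&x_i^0&x_i'\end{pmatrix},\qquad
v_j=\begin{pmatrix}y_j'\\y_j^0\\y_j\end{pmatrix},\qquad
u_iv_j=(x_iy_j'+x_i'y_j)+x_i^0y_j^0.\]

For $\varphi_{s,a+1}$, the free field $\Lambda$ is generated by the entries of the $x_i,x_i^0,y_j$. The bimodule $M$ is a quotient of $\mathcal F\oplus N$, where $\mathcal F$ is free on the entries of the $x_i',y_j'$, and $N$ is free on those of the $y_j^0$.

We claim that $N$ embeds in $M$. An element of the kernel of $N\to M$ has the form $\sum_{(i,j)\in E}\lambda_{ij}\cdot(u_iv_j)$, computed in $\mathcal F\oplus N$, and its component in $\mathcal F$ is zero. This says that $\lambda$ is a relation supported on $E$ among the matrices $x_iy_j'+x_i'y_j$. The entries of the $x_i$ and $y_j$ are generic in $\Lambda$, so Proposition~\ref{pp:relations}\ref{it:rel1} gives $\lambda=0$. This proves the claim.

By Lemma~\ref{lem:generic}, the entries of the $x_i,x_i^0,y_j^0,y_j$ together are generic in $U_{s,a+1}$. In particular $\varphi_{s,a+1}$ is $a$-generic, and Lemma~\ref{lem:max} gives $\rho_{s,a+1}\leq\rho_{s,a}$.

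For $\varphi_{s,a}$, the entries of the $y_j^0$ belong to the free field, and $N$ is instead free on the entries of the $x_i^0$. The component in $\mathcal F$ is the same as before. So the same argument shows that $\varphi_{s,a}$ is $(a+1)$-generic, which gives the opposite inequality.
\end{proof}

\subsubsection{{\bf Step 4.} Descent to a division ring}
\label{sss:end}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Choose an odd integer $s$ with $1/(2s)\leq\eta$, and put $a=(3s+1)/2$. The pairs $(2s,3s)$ and $(2s,3s+1)$ are admissible. By Propositions~\ref{pp:scale} and~\ref{pp:cut},
\[\rho_{2,3}=\rho_{2s,3s}=\rho_{2s,3s+1}=\rho_{s,a}.\]
So $\rho=\rho_{2,3}$ has values in $\frac12\ZZ\cap\frac1s\ZZ=\ZZ$. Being a normalized matrix rank, it satisfies the other conditions of~\ref{it:malc}. We obtain a ring homomorphism $\varphi:R\to D$ to a division ring with $\rk\varphi(A)=\rho(A)$ for all $A$. Since $R$ is a $\CC$-algebra, $D$ has characteristic zero.

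It remains to check that the $\varphi(\mathbf u_i)$ and $\varphi(\mathbf v_j)$ form a realization. For $(i,j)\in E$, we have $\mathbf u_i\mathbf v_j=0$ in $R$. For $(i,j)\notin E$, Proposition~\ref{pp:relations}\ref{it:rel2} gives $\varphi_{2,3}(\mathbf u_i\mathbf v_j)\neq0$. So $\rho(\mathbf u_i\mathbf v_j)>0$, and $\varphi(\mathbf u_i\mathbf v_j)\neq0$. In the same way, $\varphi(\mathbf u_i)$ and $\varphi(\mathbf v_j)$ are nonzero.

For $j\neq j'$, the image under $\varphi_{2,3}$ of the matrix $(\mathbf v_j\ \mathbf v_{j'})$ contains the generic $3\times4$ matrix $(y_j\ y_{j'})$, which has rank $3$. So $\rho(\mathbf v_j\ \mathbf v_{j'})\geq3/2>1$, and the columns $\varphi(\mathbf v_j)$ and $\varphi(\mathbf v_{j'})$ are not proportional. The argument for the rows is the same.
\end{proof}

\subsection{Applications}

We first return to the two extremal problems of the introduction.

\begin{coro}\label{co:extremal}
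There are division rings $D_1$ and $D_2$ of characteristic zero with the following properties.
\begin{enumerate}[(a)]
\item The maximum number of incidences between $m$ points and $n$ planes of $\PP^3(D_1)$, with no $K_{2,2}$ in the incidence graph, equals the maximum number of edges in a $K_{2,2}$-free bipartite graph on $m+n$ vertices. For $m=n$ it is $(1+o(1))n^{3/2}$.
\item For every $g\geq10$, the maximum number of incidences between $m$ points and $n$ lines of $\PP^2(D_2)$, with incidence graph of girth at least $g$, equals the maximum number of edges in a bipartite graph of girth at least $g$ on $m+n$ vertices. For $m=n$ and $g=12$ it is $\Theta(n^{6/5})$.
\end{enumerate}
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:space} to the disjoint union of all finite bipartite graphs without $4$-cycles. Apply Theorem~\ref{thm:plane} to the disjoint union of all those of girth at least $10$. The asymptotic value in (a) is that of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. In (b), the upper bound is in~\cite{BS}, and the lower bound is given by the generalized hexagons~\cite{Ben}.
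\end{proof}

\begin{exam}
Every generalized hexagon or octagon is realizable in a Desarguesian plane of characteristic zero. This includes those defined over fields of positive characteristic. More generally, suppose that a set of incidences among distinct points and distinct lines forces a further incidence in all Desarguesian planes of characteristic zero. By Theorem~\ref{thm:plane}, the given incidences contain a cycle of length at most $8$. Example~\ref{ex:fano} shows that the number $10$ in the theorem cannot be replaced by $6$.
\end{exam}

The last application uses the equivariance in Theorem~\ref{thm:space}. It concerns zero sets of linear recurrences over division rings, which were studied by Duarte~\cite{Du}.

\begin{coro}
Let $S\subseteq\ZZ$ be such that every nonzero integer is a difference of two elements of $S$ in at most $t$ ways. Then $S$ is the zero set of a sequence $(a_n)_{n\in\ZZ}$ in a division ring of characteristic zero that satisfies a left linear recurrence of order at most $2t+2$ with constant coefficients.
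\end{coro}

\begin{proof}
Let $I=J=\ZZ$, and join $i$ to $j$ when $j-i\in S$. This structure has codegree at most $t$. Take the realization of Theorem~\ref{thm:space}, and let $\sigma$ be the automorphism of $U$ induced by translation by $1$. In the skew Laurent series field $U((\tau;\sigma))$, put
\[a_n=u_0\tau^nv_0=u_0v_n\tau^n.\]
Then $a_n=0$ exactly when $n\in S$. The rows $u_0\tau^l$ have length $2t+2$. So for some $m\leq2t+2$ we can write $u_0\tau^m=\sum_{0\leq l<m}c_lu_0\tau^l$. Multiplying on the right by $\tau^nv_0$ gives $a_{n+m}=\sum_{l<m}c_la_{n+l}$ for all $n$.
\end{proof}

\end{document}
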